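# A short proof of multi-bubble blowup for the energy supercritical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Li recently constructed Type II blowup solutions of the focusing energy supercritical NLS that concentrate at $K$ prescribed points, in dimensions that are large in terms of $K$. We give a short proof of the full theorem. It uses one energy estimate, in $H^1$. All higher derivatives are controlled by local smoothing for the *free* Schrödinger equation, and the solution is obtained by a contraction. The dimension restriction becomes $d\ge 26$, independently of $K$.

## 1. Introduction

For an integer $p\ge1$, consider
$$
\mathcal E(\psi):=i\partial_t\psi+\Delta\psi+F(\psi)=0,\qquad F(\psi)=|\psi|^{2p}\psi,\qquad x\in\mathbb R^d. \tag{1}
$$
Let $Q$ be the radial solution of $\Delta Q+Q^{2p+1}=0$ with $Q(0)=1$. Put
$$
a=\frac1p,\qquad s_c=\frac d2-a,\qquad \kappa=c_\infty^{2p}=a(d-2-a),\qquad f_\lambda(x)=\lambda^af(\lambda x).
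$$
Define the tail exponents $\alpha<\beta$ by $\alpha+\beta=d-2-2a$ and $\alpha\beta=2p\kappa$. For an integer $L\ge2$, set
$$
\gamma=\frac L\alpha=\frac12+\nu,\qquad \lambda=\lambda(t)=t^{-\gamma},\qquad \bar s=s_c+\frac\nu\gamma(\beta-s_c).
$$
Let $m$ be the largest element of $\mathbb Z+\frac12$ smaller than $\bar s$.

**Theorem.** *Let $p\ge1$, $L\ge2$, $K\ge1$ and $d\ge26$ be integers, and assume $\alpha\notin\mathbb Q$. For any distinct $x_1,\dots,x_K\in\mathbb R^d$ there are $T>0$ and a solution $\psi\in C((0,T];H^m)$ of (1),*
$$
\psi(t,x)=\sum_{j=1}^KQ_{\lambda(t)}(x-x_j)+\zeta(t,x),
$$
*with the following properties.*

1. *$\psi(t)$ is bounded in $H^s$ for $0\le s<s_c$, while $\|\psi(t)\|_{L^\infty}=(1+o(1))\lambda^a$ as $t\to0$.*
2. *As $t\to0$,*
$$
\|\psi(t)\|_{\dot H^{s_c}}=A\sqrt{K\gamma|\mathbb S^{d-1}|\,|\log t|}+O(1),\qquad A=c_\infty2^{s_c}\frac{\Gamma((d-a)/2)}{\Gamma(a/2)}.
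$$
3. *$\|\zeta(t)\|_{\dot H^s}\le C_s\big(1+t^{2\nu-\gamma(s-s_c)}\big)$ for $s_c<s\le m$.*
4. *There is $\zeta^*$ such that, for every $s_c<s<s_*:=s_c+\frac{4\nu}{1+2\nu}$, we have $\zeta^*\in\dot H^s$ and $\zeta(t)\to\zeta^*$ in $\dot H^s$ as $t\to0$.*

### Previous results

Merle, Raphaël and Rodnianski [MRR] constructed radial one-bubble solutions with these rates. Li [L1] obtained a continuum of rates for one bubble. The multi-bubble theorem is due to Li [L2, Theorem 1.1], and I know of no other proof. It assumes $K\ge2$ and
$$
d>\max\Big\{d_0(p,K),\ \frac{2L}{L-1}(24K+11)\Big\},
$$
where $d>d_0(p,K)$ ensures $(d-2)^2>4K(2p+1)\kappa$. In particular $d>118$.

The theorem above contains Li's. In the notation of [L2], $\alpha=|\lambda_+|$, $\beta=|\lambda_-|$ and $\sqrt{\mathrm{Discr}}=\beta-\alpha$, so the irrationality hypotheses agree. The conclusions differ in two places.

First, [L2] has an odd integer $M>d/2$ in place of $m$, subject to
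$$
2\gamma(M-s_c)+\frac{8\gamma K\kappa\big((2p+1)M+4p\lfloor\frac{M+1}4\rfloor\big)}{(d-2)^2-4K(2p+1)\kappa}<-4\nu+2\nu\Big(1-\frac1d\Big)(\beta-s_c+3).
$$
Since $(2p+1)\kappa\ge2(d-2)$, the fraction exceeds $8\gamma$. The right side is less than $2\nu(\beta-s_c+1)$. Hence $M<\bar s-3<m$.

Second, [L2] states items 2 and 3 with $O_\delta(1)$ and $\delta^{s_c-s}$ in place of $O(1)$ and $1$, for a small parameter $\delta$. Since $\delta^{s_c-s}\ge1$, our solution satisfies those bounds for all $\delta\le1$ at once.

### What is new

**The linear estimate (Section 4).** The proof in [L2] uses corrected energies for all odd powers of the linearized operator up to order $M$. It computes their commutators and growth constants, adds a weighted estimate, and concludes by compactness. We use only the uncorrected $H^1$ energy. It bounds the remainder in a weighted space-time $L^2$ norm, and free local smoothing then gains one derivative at a time. The potential is simply a source term in this induction, so no high-order growth constants arise.

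**The approximate solution (Section 3).** In [L2], three expansions are computed and matched across two intermediate zones. We correct one polynomial, once inside and once outside, and record only the size of the corrections. The two corrections have the same size at $|x|=\sqrt t$, where a single cutoff joins them. No coefficients have to be matched.

**The dimension.** A localized Hardy inequality removes its dependence on $K$.

The polynomial in Section 3 is Li's, and is rederived here. Inner and outer corrections go back to [KST, P, MRR], and solving from the blowup time to Merle [M]. Kim [K] uses Kato smoothing in another blowup problem, but for the linearized operator, which requires spectral theory. Beyond textbook facts, we quote only the one-dimensional free estimate (13) of Kenig, Ponce and Vega.

### Parameters and notation

We have $(\alpha-2)(\beta-2)=4+2a\le6$ and $(\alpha-2)+(\beta-2)\ge18$. Thus $\alpha,\beta$ are real and $2<\alpha<2.4$. It follows that
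$$
\beta-s_c=s_c-2-\alpha>7.6,\qquad \frac\nu\gamma=1-\frac{\alpha}{2L}>0.4,\qquad 2\nu\alpha=2L-\alpha>1.
$$
So $s_c+3<\bar s<d$, and $m>s_c+2\ge\max\{14,d/2,s_*\}$. Fix $B\in\mathbb Q\setminus\mathbb Z$ with $s_c+3<B<\beta$, so close to $\beta$ that
$$
n:=\nu B+\frac{s_c}2=\gamma s_c+\nu(B-s_c)>\gamma m. \tag{2}
$$

Throughout, $t\le T\le1$, and
$$
r=|x|,\qquad \rho=\lambda r,\qquad \tilde r=\lambda^{-1}\langle\rho\rangle,\qquad b=t^{2\nu}=\frac1{t\lambda^2},\qquad \Lambda=a+x\cdot\nabla .
$$
Fix a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_\delta=\chi(r/\delta)$. The class $S^\sigma$ consists of the smooth radial functions on $\mathbb R^d$ with $|\nabla^lf(y)|\lesssim_l\langle y\rangle^{\sigma-l}$ for all $l$.

We use the unitary Fourier transform, $\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_{L^2(\mathbb R^d\setminus0)}$, and $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. The derivative $F'(z)$ is a symmetric real-linear map of $\mathbb C$.

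## 2. The ground state

The two lemmas of this section are classical; see [GNW, MRR]. We include proofs.

**Lemma 1.** *We have $0<Q<c_\infty r^{-a}$ and $0<\Lambda Q\le aQ$. For some $c_1>0$,*
$$
Q-(1-\chi)c_\infty r^{-a}(1-c_1r^{-\alpha})\in S^{-a-3\alpha/2}.
$$
*In particular, $Q^{\pm1}\in S^{\mp a}$ and $(\Lambda Q)^{\pm1}\in S^{\mp(a+\alpha)}$.*

*Proof.* Write $Q=c_\infty r^{-a}W(\tau)$ with $r=e^\tau$. Then $W,W'\to0$ as $\tau\to-\infty$, and
$$
W''+(\alpha+\beta)W'=\kappa(W-W^{2p+1}).
$$
Equivalently, $(\partial_\tau+\alpha)(\partial_\tau+\beta)(1-W)=\Phi$, where $\Phi=\kappa\big(W^{2p+1}-1-(2p+1)(W-1)\big)$. Therefore
$$
1-W=\int_{-\infty}^\tau\frac{e^{-\alpha(\tau-s)}-e^{-\beta(\tau-s)}}{\beta-\alpha}\,\Phi\,ds,\qquad W'=\kappa\int_{-\infty}^\tau e^{-(\alpha+\beta)(\tau-s)}(W-W^{2p+1})\,ds .
$$
As long as $W>0$, convexity gives $\Phi\ge0$. The first formula then gives $W<1$, and the second gives $W'>0$. So these inequalities hold for all $\tau$, and the second formula forces $(W,W')\to(1,0)$ as $\tau\to\infty$.

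This equilibrium is a sink with eigenvalues $-\alpha,-\beta$. Hence $1-W=O(e^{-3\alpha\tau/4})$ and $\Phi=O(e^{-3\alpha\tau/2})$. Since $\beta>3\alpha/2$, the first formula yields
$$
1-W=c_1e^{-\alpha\tau}+O(e^{-3\alpha\tau/2}),\qquad c_1=\frac1{\beta-\alpha}\int_{\mathbb R}e^{\alpha s}\Phi\,ds>0.
$$
Derivatives are treated by differentiating that formula once and then using the equation. Finally, $\Lambda Q=c_\infty r^{-a}W'>0$, and $Q'\le0$ because $(r^{d-1}Q')'\le0$. ∎

Let $\mathcal H=\Delta+F'(Q)$. It acts as $\Delta+(2p+1)Q^{2p}$ on real parts and as $\Delta+Q^{2p}$ on imaginary parts. A smooth radial solution of $\mathcal Hh=0$ is determined by $h(0)$, so it is a real combination of $\Lambda Q$ and $iQ$.

**Lemma 2.** *Let $\sigma>-\beta$ and $\sigma\notin\{0,-\alpha\}$. For every $g\in S^{\sigma-a-2}$ there is $h\in S^{\sigma-a}$ with $\mathcal Hh=g$.*

*Proof.* Treat the real part with $(\phi,\vartheta)=(\Lambda Q,\alpha)$ and the imaginary part with $(\phi,\vartheta)=(Q,0)$. In each case a solution is
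$$
h(\rho)=\phi(\rho)\int_{\rho_0}^\rho\frac1{s^{d-1}\phi(s)^2}\int_0^s\phi(\tau)g(\tau)\tau^{d-1}\,d\tau\,ds .
$$
At infinity, the inner integrand is a symbol of order $\sigma+\alpha+\beta-\vartheta-1>-1$. The outer integrand therefore has order $\sigma+\vartheta-1$. Take $\rho_0=0$ if $\sigma+\vartheta>0$, and $\rho_0=\infty$ if $\sigma+\vartheta<0$. Then $h$ has order $\sigma-a$. The outer integrand is smooth and odd in $s$, so $h$ is smooth at the origin. ∎

## 3. One approximate bubble

**Proposition 3.** *For every sufficiently small $\delta>0$ there are $T>0$ and a smooth function $v=\chi_\delta Q_\lambda+z$ on $(0,T]\times\mathbb R^d$, supported in $r\le2\delta$, such that for $0\le l\le d$,*
$$
\|\nabla^l\mathcal E(v)\|_{L^2}\lesssim t^{n-1-l/2}, \tag{3}
$$
$$
|\nabla^lz|\lesssim\tilde r^{-a-l}\big(b(\lambda\tilde r)^{2-\alpha}+\tilde r^{2\nu\alpha}\big),\qquad |\nabla^lv|\lesssim\tilde r^{-a-l}, \tag{4}
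$$
$$
|F'(v)|\le\frac{(d-2)^2}{8r^2},\qquad |t\partial_tF'(v)|\le\gamma\frac{(d-2)^2}{4r^2}. \tag{5}
$$
*Moreover, $z(t,x)$ has a limit $z^*(x)$ as $t\to0$ for each $x\ne0$.*

*Proof.* Fix an integer $N$ with $2N\ge(1+2\nu)B+d+3$.

**Step 1: a polynomial tail.** For integers $j\ge1$ and $0\le k\le jL$, put
$$
e_{j,k}=t^{jL-k}r^{2k-j\alpha}=b^k\rho^{2k-j\alpha}=(t/r^2)^{jL-k}r^{2\nu j\alpha}. \tag{6}
$$
Let $\mathcal P_j$ be their complex span for fixed $j$. Then $\mathcal P_j\mathcal P_{j'}\subset\mathcal P_{j+j'}$. With $D=r\partial_r$,
$$
\mathcal E\big(c_\infty r^{-a}(1+Y)\big)=c_\infty r^{-a-2}\big(\mathcal LY+\mathcal R(Y)\big),\qquad \mathcal LY=ir^2\partial_tY+D(D+\alpha+\beta)Y+\alpha\beta\operatorname{Re}Y,
$$
where $\mathcal R$ is a polynomial in $Y,\bar Y$ without constant or linear terms. For $c\in\mathbb C$ and $\sigma=2k-j\alpha$,
$$
\mathcal L(ce_{j,k})=\big[(\sigma+\alpha)(\sigma+\beta)\operatorname{Re}c+i\sigma(\sigma+\alpha+\beta)\operatorname{Im}c\big]e_{j,k}+i(jL-k)c\,e_{j,k+1}.
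$$
The last term vanishes for $k=jL$, so $\mathcal L$ acts triangularly on $\mathcal P_j$.

Let $J$ be the largest integer with $J\alpha<\beta$. For $j\le J$ we have $\sigma+\beta>0$. As $\alpha$ is irrational, the bracket is then an invertible function of $c$, except for $(j,k)=(1,0)$, where it vanishes on real $c$.

Thus there is $Y_1\in\mathcal P_1$ with $\mathcal LY_1=0$ whose coefficient of $e_{1,0}$ is $-c_1$. For $2\le j\le J$, choose $Y_j\in\mathcal P_j$ so that $\mathcal LY_j$ cancels the $\mathcal P_j$ part of $\mathcal R(Y_1+\dots+Y_{j-1})$. Set $P=c_\infty r^{-a}(1+Y_1+\dots+Y_J)$. Then
$$
\mathcal E(P)\text{ is a finite linear combination of terms }r^{-a-2}e_{j,k}\text{ with }j\alpha>B. \tag{7}
$$

**Step 2: the inner correction.** For $U=U(b,y)$ we have $\mathcal E(U_\lambda)=\lambda^2\tilde{\mathcal E}(U)_\lambda$, where
$$
\tilde{\mathcal E}(U)=\Delta U+F(U)+ib(2\nu b\partial_b-\gamma\Lambda)U .
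$$
Let $\mathcal I^\sigma$ be the space of polynomials $\sum_kb^kh_k(y)$ with $h_k\in S^{\sigma+2k}$. Let $\mathcal I_k^\sigma$ consist of those divisible by $b^k$. Orders add under products, and both linear terms of $\tilde{\mathcal E}$ lower the order by $2$. Since $2pa=2$,
$$
U\in\mathcal I^{-a},\ H\in\mathcal I^{-a-B}\quad\Longrightarrow\quad\tilde{\mathcal E}(U+H)-\tilde{\mathcal E}(U)\in\mathcal I^{-a-2-B}. \tag{8}
$$
Define $\tilde P$ by $\tilde P_\lambda=(1-\chi(\rho))P$. By (6) and (7), $\tilde P\in\mathcal I^{-a}$ and $\tilde{\mathcal E}(\tilde P)\in\mathcal I^{-a-2-B}$.

We claim that $h_0:=Q-\tilde P|_{b=0}$ lies in $S^{-a-B}$. Lemma 1 gives $h_0\in S^{-a-3\alpha/2}$. Suppose $h_0\in S^{-a-\sigma}$ with $\alpha<\sigma<B$, and put $\sigma'=\min(2\sigma,B)$. Expanding
$$
\Delta(Q-h_0)+F(Q-h_0)\in S^{-a-2-B}
$$
gives $\mathcal Hh_0\in S^{-a-2-\sigma'}$. By Lemma 2, $h_0$ differs from an element of $S^{-a-\sigma'}$ by a real combination of $\Lambda Q$ and $iQ$. That combination is $o(\rho^{-a-\alpha})$, hence zero. Iteration proves the claim.

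The constant coefficient of $U=\tilde P+h_0$ is $Q$, so (8) gives $\tilde{\mathcal E}(U)\in\mathcal I_1^{-a-2-B}$. Suppose $\tilde{\mathcal E}(U)\in\mathcal I_k^{-a-2-B}$, with $b^k$ coefficient $g_k$. Lemma 2 applies with $\sigma=2k-B$, by the choice of $B$. It gives $h_k\in S^{2k-a-B}$ with $\mathcal Hh_k=-g_k$. By (8), $\tilde{\mathcal E}(U+b^kh_k)\in\mathcal I_{k+1}^{-a-2-B}$. After finitely many steps,
$$
\tilde{\mathcal E}(U)\in\mathcal I_N^{-a-2-B},\qquad U-\tilde P\in\mathcal I^{-a-B},\qquad U-Q\in\mathcal I_1^{-a-\alpha}. \tag{9}
$$
Set $v_{\rm in}=U_\lambda$.

**Step 3: the outer correction.** Let $\mathcal O^\sigma$ be the space of polynomials $\sum_kt^kg_k(r)$ whose coefficients are smooth for $r>0$, vanish for $r\ge2\delta$, and satisfy $|\nabla^lg_k|\lesssim_l r^{\sigma-2k-l}$. Let $\mathcal O_k^\sigma$ consist of those divisible by $t^k$. Again orders add under products, and $\partial_t$ and $\Delta$ lower the order by $2$.

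By (6) and (7), $f=\chi_\delta P$ satisfies $f\in\mathcal O^{-a}$ and $\mathcal E(f)\in\mathcal O^{2\nu B-a-2}$. Suppose $\mathcal E(f)\in\mathcal O_k^{2\nu B-a-2}$, with $t^k$ coefficient $g_k$. Adding $\frac{i}{k+1}t^{k+1}g_k\in\mathcal O^{2\nu B-a}$ to $f$ puts the error in $\mathcal O_{k+1}^{2\nu B-a-2}$. After $N$ steps we obtain
$$
v_{\rm out}=\chi_\delta P+g,\qquad g\in\mathcal O_1^{2\nu B-a},\qquad \mathcal E(v_{\rm out})\in\mathcal O_N^{2\nu B-a-2}. \tag{10}
$$

**Step 4: gluing.** Assume $\delta\le\frac12$, $2\sqrt T\le\delta$ and $T^{\nu}\le\frac12$. Set
$$
v=\theta v_{\rm in}+(1-\theta)v_{\rm out},\qquad\theta=\chi(r/\sqrt t).
$$
Since $b\rho^2=r^2/t$, the definitions give
$$
\begin{aligned}
|\nabla_y^lH|&\lesssim(b\langle\rho\rangle^2)^k\langle\rho\rangle^{\sigma-l}&&\text{for }H\in\mathcal I_k^\sigma,\ r\le2\sqrt t,\\
|\nabla^lf|&\lesssim(t/r^2)^kr^{\sigma-l}&&\text{for }f\in\mathcal O_k^\sigma,\ r\ge\sqrt t .
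\end{aligned} \tag{11}
$$
These bounds also control time derivatives. Indeed $t\partial_t(H_\lambda)=(2\nu b\partial_bH-\gamma\Lambda H)_\lambda$, so $t\partial_t$ preserves both kinds of class.

*Proof of (3).* By (9)–(11), the choice of $N$, and $\lambda\sqrt b=t^{-1/2}$, the bound
$$
|\nabla^l\mathcal E(f)|\lesssim t^{\nu B-1-(a+l)/2}\langle r/\sqrt t\rangle^{-d},\qquad l\le d, \tag{12}
$$
holds for $f=v_{\rm in}$ on $r\le2\sqrt t$, and for $f=v_{\rm out}$ on $r\ge\sqrt t$.

On the overlap, both $v_{\rm in}-P=O(\lambda^a\rho^{-a-B})$ and $v_{\rm out}-P=O(r^{2\nu B-a})$ are $O(t^{\nu B-a/2})$, while $P=O(t^{-a/2})$. The same holds after applying powers of $t\partial_t$ and $\sqrt t\,\nabla$. Hence $\mathcal E(v)-\mathcal E(v_{\rm out})$ obeys the bound in (12) there. So (12) holds for $f=v$ everywhere, and integration gives (3).

*Proof of (4).* Write
$$
z=\theta\,(U-Q)_\lambda+(1-\theta)\chi_\delta(P-Q_\lambda)+(1-\theta)g .
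$$
By (9) and (11), the first term is $O(\tilde r^{-a}b(\lambda\tilde r)^{2-\alpha})$. The other two are supported in $\sqrt t\le r\le1$, where $\tilde r\simeq r$ and $e_{j,k}\le r^{2\nu\alpha}$. Since $Q_\lambda-c_\infty r^{-a}=O(r^{-a}e_{1,0})$ there, the second term is $O(r^{2\nu\alpha-a})$. The third is $O(tr^{2\nu\alpha-a-2})$.

In each bound, a spatial derivative costs $\tilde r^{-1}$ and $t\partial_t$ costs a constant. This proves (4). For fixed $x\ne0$, the same decomposition gives $z\to z^*=\chi_\delta(P|_{t=0}-c_\infty r^{-a})$.

*Proof of (5).* The bounds on the first two terms of $z$, and on their time derivatives, are uniform in $\delta$. Using $2\nu\alpha>1$ for the third term, we get
$$
r^a\big(|z|+|t\partial_tz|\big)\le Cb+C\delta^{2\nu\alpha}+C_\delta\sqrt t .
$$
Also $t\partial_tQ_\lambda=-\gamma(\Lambda Q)_\lambda$. Given $\eta>0$, take $\delta$ small and then $T$ small. Lemma 1 yields
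$$
|v|\le(1+\eta)c_\infty r^{-a},\qquad|t\partial_tv|\le(1+\eta)\gamma a\,c_\infty r^{-a}.
$$
Now $|F'(v)|\le(2p+1)|v|^{2p}$ and $|F''(v)|\le2p(2p+1)|v|^{2p-1}$. For small $\eta$, (5) follows from
$$
(2p+1)\kappa=(2+a)(d-2-a)<3(d-2)\le\tfrac18(d-2)^2. \qquad∎
$$

## 4. The linear estimate

Fix $\delta$ as in Proposition 3, with $10\delta<|x_j-x_k|$ for $j\ne k$. Put
$$
u=\sum_jv(t,x-x_j),\qquad V=F'(u).
$$
The summands have disjoint supports, so $\mathcal E(u)$ and $V$ are the sums of the translates of $\mathcal E(v)$ and $F'(v)$. Define
$$
\|f\|_{(t)}=\|f\|_{L^2}+\sqrt t\,\|\nabla f\|_{L^2}+\lambda^{-m}\|f\|_{\dot H^m},\qquad\|w\|_{X^\sigma}=\sup_{0<t\le T}t^{-\sigma}\|w(t)\|_{(t)} .
$$
Let $X^\sigma$ be the Banach space of $w\in C((0,T];H^m)$ for which this norm is finite.

**Proposition 4.** *Let $\sigma>\gamma m$. For small $T$ there is a real-linear operator $\mathsf S:X^{\sigma-1}\to X^\sigma$, bounded uniformly in $T$, such that $w=\mathsf SG$ solves*
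$$
i\partial_tw+\Delta w+Vw=G .
$$

We use the following estimate from [KPV]; it is stated in this form in [LPS, Lemma 2.1]. If $if_t+f_{xx}=G$ on $[0,\tau]\times\mathbb R$, then, with an absolute constant,
$$
\||\partial_x|^{1/2}f\|_{L^\infty_tL^2_x}+\|\partial_xf\|_{L^\infty_xL^2_t}\lesssim\||\partial_x|^{1/2}f(0)\|_{L^2}+\|G\|_{L^1_xL^2_t}. \tag{13}
$$

For a coordinate $x^\mu$ of $\mathbb R^d$, let $L^q_\mu(I)$ denote the $L^q$ norm in $x^\mu$ of the $L^2$ norm in $t\in I$ and the remaining coordinates $x'$. If $if_t+\Delta f=G_1+G_2$ on $I=[0,\tau]$ and $f(0)=0$, then
$$
\|f(\tau)\|_{\dot H^{1/2}}+\sum_\mu\|\partial_\mu f\|_{L^\infty_\mu(I)}\lesssim\sum_\mu\|G_1\|_{L^1_\mu(I)}+\|G_2\|_{L^1(I;\dot H^{1/2})}. \tag{14}
$$
To see this, apply (13) to $e^{-it\Delta_{x'}}f$ at each $x'$, treating $G_2$ by Duhamel's formula. Then take the $L^2$ norm in $x'$ and use Minkowski's inequality.

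*Proof of Proposition 4.* Normalize so that $\|G(t)\|_{(t)}\le t^{\sigma-1}$. Suppose first that $G$ is piecewise continuous in $H^m$ and vanishes near $t=0$. For $t>0$, $V(t)$ is a continuous family of bounded operators on $H^m$. So there is a unique solution $w\in C([0,T];H^m)$ vanishing near $t=0$. We show that $\|w\|_{X^\sigma}\lesssim1$.

**Step 1: the energy.** Let $\|f\|_*^2=\|\nabla f\|_{L^2}^2+t^{-1}\|f\|_{L^2}^2$. The cutoffs $\theta_j=\chi(|x-x_j|/2\delta)$ have disjoint supports. By Hardy's inequality, for small $T$,
$$
\frac{(d-2)^2}4\sum_j\int\frac{|\theta_jf|^2}{|x-x_j|^2}\le\sum_j\int\big(\theta_j^2|\nabla f|^2-\theta_j\Delta\theta_j|f|^2\big)\le\|f\|_*^2 .
$$
Together with (5), this gives
$$
\int|V||f|^2\le\frac12\|f\|_*^2,\qquad \int|\partial_tV||f|^2\le\frac\gamma t\|f\|_*^2 .
$$
Put $\mathcal A=-\Delta-V$ and $E=\langle\mathcal Aw,w\rangle+t^{-1}\|w\|_{L^2}^2$. Then $E\ge\frac12\|w\|_*^2$. Since $\partial_tw=-i(\mathcal Aw+G)$,
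$$
\begin{aligned}
E'&=-\langle(\partial_tV)w,w\rangle+\tfrac2t\langle w,iVw\rangle-\tfrac1{t^2}\|w\|_{L^2}^2-2\big\langle\mathcal Aw+\tfrac1tw,\,iG\big\rangle\\
&\le\frac{2(\gamma+1)}tE+C\sqrt E\,t^{\sigma-3/2}.
\end{aligned}
$$
As $\sigma>14\gamma>\gamma+\frac32$, integration gives $\sqrt E\lesssim t^{\sigma-1/2}$. That is,
$$
\|w\|_{L^2}+\sqrt t\,\|\nabla w\|_{L^2}\lesssim t^\sigma. \tag{15}
$$

**Step 2: higher derivatives.** Put
$$
\omega=\lambda^{1/2}\sum_j\langle\lambda(x-x_j)\rangle^{-1},\qquad I_\tau=[\tau/2,\tau],\qquad[f]_\tau=\|f\|_{L^2(I_\tau\times\mathbb R^d)} .
$$
By (4), $|\nabla^lV|\lesssim\lambda^{1+l}\omega^2$ for $l\le d$.

On $I_\tau$, the weight $\omega$ is at most a constant times $\lambda(\tau)^{1/2}\sum_j\langle\lambda(\tau)(x^\mu-x_j^\mu)\rangle^{-1}$. This function of $x^\mu$ is bounded in $L^2(\mathbb R)$, uniformly in $\tau$. Hölder's inequality gives
$$
[\omega f]_\tau\lesssim\|f\|_{L^\infty_\mu(I_\tau)},\qquad\|\omega f\|_{L^1_\mu(I_\tau)}\lesssim[f]_\tau. \tag{16}
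$$

We prove by induction on the integer $k\le m+\frac12$ that
$$
[\omega\nabla^kw]_\tau\lesssim\tau^{\sigma-\gamma(k-1/2)}\qquad\text{for all }\tau\le T. \tag{17}
$$
Hardy's inequality gives $\|\omega w\|_{L^2}\lesssim\lambda^{-1/2}\|\nabla w\|_{L^2}$. So (15) implies the case $k=0$.

Suppose (17) holds up to some $k\le m-\frac12$. Let $\partial^k$ be any spatial derivative of order $k$. Then $f=\partial^kw$ solves the free equation with sources $G_1=-\partial^k(Vw)$ and $G_2=\partial^kG$. By the Leibniz rule, (16) and the induction hypothesis,
$$
\|G_1\|_{L^1_\mu(I_\tau)}\lesssim\sum_{l\le k}\lambda(\tau)^{1+k-l}[\omega\nabla^lw]_\tau\lesssim\tau^{\sigma-\gamma(k+1/2)} .
$$
By interpolation, $\|G\|_{\dot H^{k+1/2}}\le\lambda^{k+1/2}\|G\|_{(t)}$. Hence $\|G_2\|_{L^1(I_\tau;\dot H^{1/2})}$ obeys the same bound.

The exponent of $\tau$ is at least $\sigma-\gamma m>0$. Summing over $I_\tau,I_{\tau/2},\dots$, we see that both bounds hold on $[0,\tau]$. Now (14) and (16) give
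$$
\|w(\tau)\|_{\dot H^{k+1/2}}+[\omega\nabla^{k+1}w]_\tau\lesssim\tau^{\sigma-\gamma(k+1/2)} .
$$
This closes the induction. The case $k=m-\frac12$, together with (15), gives $\|w\|_{X^\sigma}\lesssim1$.

**Step 3: general $G$.** Let $w_\epsilon$ be the solution with source $\mathbf 1_{t\ge\epsilon}G$. Choose $\sigma'\in(\gamma m,\sigma)$. The estimate just proved, with exponent $\sigma'$, gives $\|w_\epsilon-w_{\epsilon'}\|_{X^{\sigma'}}\lesssim\epsilon^{\sigma-\sigma'}$ for $\epsilon'<\epsilon$. The limit $\mathsf SG=\lim_{\epsilon\to0}w_\epsilon$ solves the equation and inherits the bound in $X^\sigma$. ∎

## 5. Proof of the theorem

### Existence

The function $\psi=u+w$ solves (1) if
$$
w=-\mathsf S\big(\mathcal E(u)+\mathcal N(w)\big),\qquad\mathcal N(w)=F(u+w)-F(u)-F'(u)w. \tag{18}
$$
By (2), Proposition 4 applies with $\sigma=n$. By (3), interpolation and $\lambda^{-1}\le\sqrt t$, we have $\|\mathcal E(u)\|_{X^{n-1}}\lesssim1$. So $\|\mathsf S\mathcal E(u)\|_{X^n}\le C_0$, with $C_0$ independent of $T$.

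To estimate $\mathcal N$, note that by scaling
$$
\lambda^{-s_c}\|f\|_{H^m}\lesssim\|f_\lambda\|_{(t)}\lesssim t^{-\nu}\lambda^{-s_c}\|f\|_{H^m}.
$$
By (4), $u_{1/\lambda}$ is uniformly bounded in $W^{d,\infty}$, so multiplication by it is uniformly bounded on $H^m$. Also $H^m$ is an algebra, and $\mathcal N$ is a polynomial vanishing to second order in $w$. Therefore
$$
\|\mathcal N(w_1)-\mathcal N(w_2)\|_{(t)}\lesssim t^{-\nu}\lambda^{2+s_c}\big(\|w_1\|_{(t)}+\|w_2\|_{(t)}\big)\|w_1-w_2\|_{(t)}
$$
whenever $\|w_1\|_{(t)},\|w_2\|_{(t)}\le\lambda^{-s_c}$.

For small $T$, this condition holds on the ball of radius $2C_0$ in $X^n$. Since $t^{1-\nu+n}\lambda^{2+s_c}=t^{\nu(B-s_c-3)}$, on that ball
$$
\|\mathcal N(w_1)-\mathcal N(w_2)\|_{X^{n-1}}\lesssim T^{\nu(B-s_c-3)}\|w_1-w_2\|_{X^n}.
$$
The exponent is positive, so the contraction principle solves (18) for small $T$. We obtain $\psi\in C((0,T];H^m)$ with
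$$
\|\psi(t)-u(t)\|_{H^m}\lesssim t^{n-\gamma m}\longrightarrow0. \tag{19}
$$
It remains to compute norms of the approximate solution.

### Items 1, 3 and 4

Suppose $|\nabla^lf|\lesssim\tilde r^{-a-l}\varphi(\tilde r)$ for $l\le d$, where $\varphi$ is a positive combination of powers. Split $f$ smoothly into pieces supported where $\tilde r\simeq R$, with $R=2^k/\lambda$ and $k\ge0$. Interpolating between $L^2$ and $\dot H^d$ on each piece gives
$$
\|f\|_{\dot H^s}\lesssim\sum_RR^{s_c-s}\varphi(R),\qquad0\le s\le d, \tag{20}
$$
where the sum is over the nonzero pieces. The same argument at unit scale gives $S^{-a-\sigma}\subset\dot H^s$ for $s\in[0,d]$ with $s>s_c-\sigma$. We apply this three times.

**(a)** For $0\le s<s_c$, we have $\|\chi_\delta Q_\lambda\|_{H^s}\lesssim1$.

**(b)** Let $s_c\le s\le d$. By (4), (20) and $\alpha>2$,
$$
\|z\|_{\dot H^s}\lesssim\sum_{\lambda^{-1}\le R\lesssim1}R^{s_c-s}\big(b(\lambda R)^{2-\alpha}+R^{2\nu\alpha}\big)\lesssim b\lambda^{s-s_c}+\sum_{\lambda^{-1}\le R\lesssim1}R^{s_*-s}R^{2\nu(\alpha-1/\gamma)} .
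$$
Here $s_*=s_c+2\nu/\gamma$, so $b\lambda^{s-s_c}=\lambda^{s-s_*}$. Moreover $\alpha>1/\gamma$ and $R^{s_*-s}\lesssim1+\lambda^{s-s_*}$. Since also $|z|\lesssim r^{-a}\mathbf 1_{r\le2\delta}\in L^2$, we get
$$
\|z\|_{H^s}\lesssim1+b\lambda^{s-s_c}.
$$
In particular $z$ is bounded in $H^{s_*}$. By dominated convergence $z\to z^*$ in $L^2$, and hence in $H^s$ for every $s<s_*$.

**(c)** Let $Q^\infty=(1-\chi_\delta)c_\infty r^{-a}\in S^{-a}$. It lies in $\dot H^s$ for $s_c<s\le d$. By Lemma 1, $Q-Q^\infty\in S^{-a-\alpha}$, and $(1-\chi_\delta)Q_\lambda-Q^\infty$ is $O(\lambda^{-\alpha})$ in $S^{-a-\alpha}$. So for $s_c\le s\le d$,
$$
Q-Q^\infty\in\dot H^s,\qquad\|(1-\chi_\delta)Q_\lambda-Q^\infty\|_{\dot H^s}\lesssim\lambda^{-\alpha}.
$$

The Sobolev bound in item 1 follows from (a), (b) and (19). The $L^\infty$ statement follows from (19), from $\|Q\|_{L^\infty}=Q(0)=1$, and from the bound $|z|\lesssim b\lambda^a+1$ given by (4).

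Next,
$$
\zeta=w+\sum_j\big(z-(1-\chi_\delta)Q_\lambda\big)(\cdot-x_j).
$$
Thus (b), (c) and (19) give items 3 and 4, with $\zeta^*=\sum_j(z^*-Q^\infty)(\cdot-x_j)$.

### Item 2

By (b), (c) and (19), $\psi-\sum_j(Q_\lambda-Q)(\cdot-x_j)$ is bounded in $\dot H^{s_c}$.

The Fourier transform of $c_\infty r^{-a}$ is $A|\xi|^{a-d}$. The difference $Q-c_\infty r^{-a}$ is the sum of $Q-Q^\infty\in\dot H^{s_c}$ and an $L^1$ function. Using these facts for $|\xi|\le1$, and $Q\in\dot H^d$ for $|\xi|\ge1$, we find
$$
|\xi|^{s_c}\hat Q-A|\xi|^{-d/2}\mathbf 1_{|\xi|\le1}\in L^2 .
$$
By scaling, $|\xi|^{s_c}\widehat{Q_\lambda}-A|\xi|^{-d/2}\mathbf 1_{|\xi|\le\lambda}$ has the same $L^2$ norm. Subtracting the two,
$$
\|\psi(t)\|_{\dot H^{s_c}}=A\bigg(\int_{1\le|\xi|\le\lambda}\Big|\sum_je^{-ix_j\cdot\xi}\Big|^2\frac{d\xi}{|\xi|^d}\bigg)^{1/2}+O(1).
$$
The diagonal terms of the integral contribute $K|\mathbb S^{d-1}|\log\lambda$. The other terms are bounded, because for $j\ne k$ the mean of $e^{i(x_j-x_k)\cdot\xi}$ over the sphere $|\xi|=R$ is $O(1/R)$. Since $\log\lambda=\gamma|\log t|$, item 2 follows. This completes the proof. ∎
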